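# The isomorphic classification of weak $L^p$ spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Banach spaces $L^{p,\infty}(\mu)$ up to isomorphism, for all $1<p<\infty$ and all measures $\mu$, by explicit cardinal invariants of $\mu$. For fixed $p$ we also determine which of these spaces embed into which. If $\ell^\infty$ and the finite-dimensional spaces are set aside, one of them embeds into another only if it embeds complementably, and two that embed into each other are isomorphic.

## 1. Introduction

Fix $1<p<\infty$ and put $q=p/(p-1)$. Let $X(\mu)=L^{p,\infty}(\mu)$ be the space of real measurable functions with
$$[f]=\sup_{s>0}s\,\mu(|f|>s)^{1/p}<\infty .$$
We write $\cong$ for isomorphism, $\hookrightarrow$ for isomorphic embedding, and $\hookrightarrow_c$ for embedding as a complemented subspace. The symbol $2^\kappa$ denotes $\{-1,1\}^\kappa$ with its product probability.

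### Previous results

Leung [L1] proved that $\ell^{p,\infty}\cong L^{p,\infty}[0,1]\cong L^{p,\infty}[0,\infty)$. The general classification problem was pursued in three further papers.

- Leung [L2] classified the purely atomic spaces. He also showed that a countably generated $\sigma$-finite measure gives only $\ell^{p,\infty}$, $\ell^\infty$ or a finite-dimensional space.
- Leung [L3] showed that a nonatomic space embeds into an atomic one only in the countably generated $\sigma$-finite case.
- Leung and Sabarudin [LS] studied the nonatomic case. They found several invariants and a difference between $p<2$ and $p\ge2$, and obtained a classification in a special case.

We solve the problem in full.

### The invariants

A *fibre* is either an atom of finite positive mass, said to have *type* $0$, or a positive finite multiple of $2^\kappa$ with $\kappa$ infinite, said to have *type* $\kappa$.

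Take a maximal essentially disjoint family of homogeneous sets of finite positive measure and apply Maharam's theorem [M]. This identifies any $X(\mu)$ isometrically with the weak $L^p$ space of a disjoint sum of fibres. We therefore assume that $\mu$ is a sum of fibres $\Omega_i$, $i\in I$, with masses $a_i$ and types $\kappa_i$. Every element of $X(\mu)$ is supported on countably many fibres. Define
$$
\begin{aligned}
\theta_\mu&=\text{the least cardinal of uncountable cofinality greater than every }\kappa_i,\\
m_\mu(\kappa)&=\aleph_0+|\{i:\kappa_i\ge\kappa\}|\qquad(\kappa\text{ infinite}),\\
n_\mu(t)&=\aleph_0+|\{i:\Omega_i\text{ is nonatomic or }a_i\le t\}|\qquad(t>0).
\end{aligned}
$$
These do not depend on the choice of fibres, because a set of finite measure meets only countably many fibres in positive measure.

Call $\mu$ *degenerate* if it is purely atomic and $\sup_{k\in\mathbb Z}|\{i:2^k\le a_i<2^{k+1}\}|<\infty$. In that case $X(\mu)$ is finite-dimensional or isomorphic to $\ell^\infty$ [L2, Theorem 6].

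### Results

**Theorem A.** *For nondegenerate $\mu$ and $\nu$, the following are equivalent.*

(i) $X(\mu)\hookrightarrow X(\nu)$.

(ii) $X(\mu)\hookrightarrow_c X(\nu)$.

(iii) *$\theta_\mu\le\theta_\nu$, and for some $C>0$ the inequalities*
$$m_\mu(\kappa)\le m_\nu(\kappa)\quad(\mathrm M_\kappa),\qquad\qquad n_\mu(t)\le n_\nu(Ct)\quad(\mathrm N_t)$$
*hold in the following range.*

- *If $p\ge2$, they hold for all infinite $\kappa$ and all $t>0$.*
- *If $p<2$, each holds whenever its left side is at least $\theta_\nu$. In addition, there is an infinite $\sigma<\theta_\nu$ such that $(\mathrm M_\kappa)$ holds for all $\kappa>\sigma$.*

**Theorem B.** *Let $\mu,\nu$ be nondegenerate and $1<p,r<\infty$. Then $L^{p,\infty}(\mu)\not\cong\ell^\infty$. Moreover, $L^{p,\infty}(\mu)\cong L^{r,\infty}(\nu)$ if and only if $p=r$, $\theta_\mu=\theta_\nu=:\theta$, and the following holds.*

- *If $p\ge2$: $m_\mu=m_\nu$, and $n_\mu(t/C)\le n_\nu(t)\le n_\mu(Ct)$ for some $C$ and all $t$.*
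- *If $p<2$: the same relations hold after all values below $\theta$ are replaced by $0$. In addition, there is an infinite $\sigma<\theta$ with $m_\mu(\kappa)=m_\nu(\kappa)$ for all $\kappa>\sigma$.*

Computing the invariants gives the following special cases. Here $\lambda\times2^\kappa$ is the sum of $\lambda$ copies of $2^\kappa$.

**Corollary C.**

1. *If $\mu$ is $\sigma$-finite and nondegenerate, then $X(\mu)\cong X(2^\kappa)$, where $\kappa$ is the density character of $L^1(\mu)$. Different $\kappa$ give nonisomorphic spaces.*
2. *For infinite $\lambda,\kappa$, a complete invariant of $X(\lambda\times2^\kappa)$ is $(\kappa,\lambda)$ if $p\ge2$, and $(\kappa,\max(\kappa,\lambda))$ if $p<2$.*

The proof has two main new ingredients. Hypercontractivity lets $X(2^\kappa)$ absorb its own $\ell^\infty$-sum for every infinite $\kappa$ (Proposition 2). In the other direction, every embedding is automatically $L^p$-bounded on a large space of simple functions (Lemma 7).

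Several ideas are borrowed. Separation of scales and ultrafilter limits appear in [L1]. Disjointification by counting and the test vectors $\sum n^{-1/p}f_n$ appear in [L2, L3]. Proposition 3 uses independent random variables in the manner of [R] and [JMST], and Lemmas 9 and 10 use the method of [KP]. My account of [LS] is from memory. Some of the necessary conditions above, and special cases of Proposition 3 for $p<2$, may already appear there. What is claimed as new is the complete classification in Theorems A and B.

## 2. Preliminaries

The *profile* of $f$ is $\varphi_f(s)=s^p\mu(|f|>s)$. We have
$$[f]^p=\sup_{s>0}\varphi_f(s)\le\|f\|_p^p,\qquad \varphi_{cf}(s)=c^p\varphi_f(s/c)\quad(c>0).$$
The supremum may be taken over rational $s$. If $f\in L^p$, then $\varphi_f$ tends to $0$ at $0$ and at $\infty$. Profiles add over disjointly supported functions, so such functions satisfy the *upper $p$-estimate* $[\sum f_k]^p\le\sum[f_k]^p$. In general $[f+g]\le2([f]+[g])$.

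We norm $X(\mu)$ by
$$\|f\|=\sup_{0<\mu(E)<\infty}\mu(E)^{-1/q}\int_E|f|\,d\mu,\qquad [f]\le\|f\|\le q[f].$$
For finite $\mu$, the inclusion $X(\mu)\subset L^u(\mu)$ is continuous when $1\le u<p$. Multiplying $\mu$ by a constant gives an isometric space. Multiplying it by a density bounded above and below gives an isomorphic one.

**Factors.** Say that $\mu$ is a *factor* of $\nu$ if there is a measure-preserving map $\pi$ from a measurable part of the space of $\nu$ to the space of $\mu$. Then $X(\mu)\hookrightarrow_cX(\nu)$, with constants depending only on $p$. Indeed, $f\mapsto f\circ\pi$ preserves $[\cdot]$, and fibrewise conditional expectation is a left inverse that is contractive for $\|\cdot\|$.

**Limits.** Suppose that $\int_E|f_n|\,d\mu\le C\mu(E)^{1/q}$ whenever $\mu(E)\le n$. Fix $1<u<p$. On each fibre, $(f_n)$ is eventually bounded in $L^u$, so it has a weak limit along a fixed free ultrafilter. These limits define a function $\operatorname{Lim}f_n$ of norm at most $C$. The operation is linear, and $\operatorname{Lim}f_n=f$ if $f_n\to f$ in $L^1$ on each fibre.

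**Rademacher functions.** These are the coordinate functions of a nonatomic fibre. By Khintchine's inequality, on their span
$$[h]\le\|h\|_p\le K_p[h],$$
where $K_p$ does not depend on the fibre. Both quantities are equivalent to the $\ell^2$ norm of the coefficients.

Averages over independent signs $\pm$ are denoted by $\mathbb E$. We use two standard inequalities:
$$\mathbb E\Big\|\sum\pm f_k\Big\|_1\ge c_0\Big(\sum\|f_k\|_1^2\Big)^{1/2},\tag{1}$$
$$\mathbb E\Big\|\sum\pm f_k\Big\|_p^p\le\sum\|f_k\|_p^p\qquad(p\le2).\tag{2}$$

We also use Pełczyński's decomposition method [L2, Theorem 2]. If $E\hookrightarrow_cF\hookrightarrow_cE$, then $E\cong F$, provided that either both spaces are isomorphic to their squares or $E\cong\ell^\infty(E)$.

**Lemma 1.** (a) *A bounded functional on $X(\mu)$ vanishes on $X(\Omega_i)$ for all but countably many $i$.*

(b) *Let $p\ge2$, and let $R$ be a bounded operator from $X(\mu)$ to an $L^1$ space. For all but countably many $i$, $R$ vanishes on the simple functions supported in $\Omega_i$.*

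*Proof.* (a) Otherwise the functional is at least some $\varepsilon>0$ on infinitely many disjoint normalized functions. This contradicts the upper $p$-estimate.

(b) Otherwise there are $L<\infty$ and functions $f_n$, supported on distinct fibres of mass at most $L$, with $|f_n|\le1$ and $\|Rf_n\|_1\ge1/L$. For all signs, $[\sum_{n\le N}\pm n^{-1/p}f_n]^p\le L$. Since $\sum n^{-2/p}=\infty$, this contradicts (1). ∎

## 3. Constructing complemented embeddings

**Proposition 2.** *If $\nu$ is nondegenerate and $\aleph_0\le\kappa<\theta_\nu$, then $\ell^\infty(X(2^\kappa))\hookrightarrow_cX(\nu)$.*

*Proof.* Round the masses of the atoms down to powers of $2$.

*Step 1: room at widely different scales.* There are increasing sets $K_n\subset\kappa$, with union $\kappa$, for which the following is possible. One can successively choose disjoint sets $D_n$, of measure $\varepsilon_n$, and measure-preserving maps $\pi_n:D_n\to\varepsilon_n\cdot2^{K_n}$, with each $\varepsilon_n$ outside any compact subset of $(0,\infty)$ prescribed at that stage. There are three cases.

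- Suppose $\nu$ has a fibre of type at least $\kappa$. Take $K_n=\kappa$, split this fibre into countably many fibres, and take for $D_n$ a small part of the $n$th.
- Suppose $\nu$ has nonatomic fibres, all of type less than $\kappa$. By the minimality of $\theta_\nu$, the cardinal $\kappa$ has countable cofinality and the types are cofinal in it. Take distinct fibres with infinite types $K_n\uparrow\kappa$, and take for $D_n$ a small part of the $n$th.
- Suppose $\nu$ is atomic. Then $\kappa=\aleph_0$, and we take $K_n=\{0,\dots,n-1\}$. If infinitely many atoms have the same mass, group finitely many unused ones into $2^n$ sets of equal, arbitrarily large mass. Otherwise, by nondegeneracy, infinitely many powers of $2$ each occur as the mass of at least $2^n$ atoms, and we use one of these.

*Step 2: smoothing.* Let $Q_\rho$ be the operator on $L^1(2^\kappa)$ that multiplies Walsh functions of degree $d$ by $\rho^d$. Bonami's hypercontractive inequality [B] states that
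$$\|Q_\rho f\|_v\le\|f\|_u\qquad\text{if }1<u\le v\text{ and }0\le\rho\le\sqrt{(u-1)/(v-1)}.$$
Let $E_n$ be conditional expectation onto the coordinates in $K_n$, and put $R_n=Q_{n/(n+1)}E_n$.

Each $R_n$ is an average of translations, so it is a contraction on $L^1$ and on $X(2^\kappa)$. By density of the Walsh polynomials, $R_nf\to f$ in $L^1$. Choosing $u<p<v_n$ close enough to $p$, we see that $R_n$ maps $X(2^\kappa)$ boundedly into $L^{v_n}$. Hence there are constants $M_n$ such that
$$\varphi_{R_nf}(s)\le\psi_n(s):=\min(1,\ s^p,\ M_ns^{p-v_n})\qquad\text{whenever }\|f\|\le1.$$
Choose a compact interval $J_n\subset(0,\infty)$ outside which $\psi_n\le2^{-n}$. By Step 1, choose the sets $D_n$ so that the intervals $\varepsilon_n^{-1/p}J_n$ are pairwise disjoint.

*Step 3: the operators.* Partition $\mathbb N$ into infinite sets $A_1,A_2,\dots$. For $\mathbf f=(f_j)\in\ell^\infty(X(2^\kappa))$, define
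$$U\mathbf f=\varepsilon_n^{-1/p}(R_nf_j)\circ\pi_n\quad\text{on }D_n,\text{ where }n\in A_j,$$
and $U\mathbf f=0$ elsewhere. If $\sup_j\|f_j\|\le1$, then
$$\varphi_{U\mathbf f}(s)\le\sum_n\psi_n(\varepsilon_n^{1/p}s)\le1+\sum_n2^{-n}=2 .$$
So $U$ is bounded.

Given $F\in X(\nu)$, take the conditional expectation of $\varepsilon_n^{1/p}F|_{D_n}$ with respect to $\pi_n$, and regard it as a function $F_n$ on $2^\kappa$. Then $\|F_n\|\le q\|F\|$. Thus $VF=(\operatorname{Lim}_{n\in A_j}F_n)_j$ defines a bounded operator. Since $R_nf_j\to f_j$ in $L^1$, $VU$ is the identity. ∎

**Proposition 3.** *Let $\kappa$ be infinite, and let $\mu$ have at most $\kappa$ fibres, all of type at most $\kappa$. If $I$ is countable or $p<2$, then $X(\mu)\hookrightarrow_c\ell^\infty(X(2^\kappa))$.*

*Proof.* Suppose first that $I$ is countable, and let $B_n$ be the union of the first $n$ fibres. The map $f\mapsto(1_{B_n}f)_n$ into the $\ell^\infty$-sum of the spaces $X(B_n)$ has left inverse $\operatorname{Lim}$. After normalization each $B_n$ is a factor of $2^\kappa$, which proves the claim.

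Now let $p<2$. Fix $n$ and put $I_n=\{i:a_i\le n\}$. Using disjoint blocks of coordinates of $2^\kappa$, construct independent random variables $\xi_i,\delta_i$ for $i\in I_n$. Here $\xi_i$ has law $a_i^{-1}\mu|_{\Omega_i}$, and $\delta_i\in\{0,1,-1\}$ is symmetric with $\mathbb P(\delta_i\ne0)=a_i/n$. Put
$$S_nf=\sum_{i\in I_n}\delta_if(\xi_i).$$
This is a contraction from $L^u(\mu/n)$ to $L^u(2^\kappa)$ for $u=1,2$. Splitting $f\in X(\mu)$ at height $s$ and using $1<p<2$ gives
$$\mathbb P(|S_nf|>2s)\le\frac1{ns}\int_{|f|>s}|f|\,d\mu+\frac1{ns^2}\int_{|f|\le s}|f|^2\,d\mu\le\frac{C_p[f]^p}{ns^p}.$$
So the operators $U_n=n^{1/p}S_n:X(\mu)\to X(2^\kappa)$ are uniformly bounded.

For $F\in X(2^\kappa)$, define
$$V_nF(x)=n^{1/q}a_i^{-1}\,\mathbb E(\delta_iF\mid\xi_i=x)\qquad(x\in\Omega_i,\ i\in I_n),$$
and let $V_nF=0$ on the other fibres. By independence, $V_nU_nf=f$ on $\Omega_i$ for $i\in I_n$.

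Let $w=\mu(E)/n\le1$, and put $Z=\sum_{i\in I_n}|\delta_i|1_E(\xi_i)$. This is a sum of independent indicators with mean at most $w$, so $\mathbb P(Z\ge k)\le w^k/k!\le w/k!$. Therefore
$$\int_E|V_nF|\,d\mu\le n^{1/q}\,\mathbb E(|F|Z)
\le n^{1/q}\|F\|\sum_{k\ge1}\mathbb P(Z\ge k)^{1/q}
\le\|F\|\,\mu(E)^{1/q}\sum_{k\ge1}(k!)^{-1/q}.$$
Hence $(F_n)\mapsto\operatorname{Lim}V_nF_n$ is a bounded left inverse of $f\mapsto(U_nf)_n$. ∎

**Lemma 4.** *If $\nu$ is nondegenerate, then $X(\nu)\cong X(\nu)\oplus X(\nu)$.*

*Proof.* Let $W=X(2^{\aleph_0})$. Proposition 2 and the decomposition method give $W\cong\ell^\infty(W)$. Hence $W\oplus Z\cong W$ whenever $Z\hookrightarrow_cW$. Also $W\hookrightarrow_cX(\nu)$, so $X(\nu)\cong X(\nu)\oplus W$.

Round the atomic masses to powers of $2$. Let $\nu_1$ consist of the atoms whose mass occurs only finitely often, and let $\nu_0$ be the rest. Then $X(\nu_1)\hookrightarrow_cW$ by Proposition 3, so $X(\nu)\cong X(\nu_0)\oplus W$. Finally, $X(\nu_0)$ is isomorphic to its square: halve each nonatomic fibre, and split each infinite class of equal atoms into two classes of the same cardinality. ∎

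Suppose now that all atoms of $\mu$ and $\nu$ have masses that are powers of $2$. For $i\in I$, put
$$(\lambda_i,\lambda_i')=\begin{cases}(m_\mu(\kappa_i),\,m_\nu(\kappa_i))&\text{if }\Omega_i\text{ is nonatomic},\\ (n_\mu(a_i),\,n_\nu(a_i))&\text{if }\Omega_i\text{ is an atom}.\end{cases}$$
For every infinite $\lambda$,
$$|\{i:\lambda_i\le\lambda\}|\le\lambda.\tag{3}$$
For the nonatomic fibres in this set, consider the least type that occurs. For the atoms, treat each of the countably many masses separately.

**Lemma 5.** *The sum of the fibres indexed by $I_0=\{i:\aleph_0<\lambda_i\le\lambda_i'\}$ is a factor of $\nu$.*

*Proof.* There is no infinite decreasing sequence of cardinals. Hence $m_\mu$ takes finitely many values, and so does $n_\mu(2^k)$ for $k\le k_0$, whatever $k_0$ is. Every value of $n_\mu$ is at least every value of $m_\mu$. It follows that only finitely many distinct values $\lambda_j$ lie below any given $\lambda_i$. By (3), we can well-order $I_0$, listing smaller values of $\lambda_i$ first, so that each $i$ has fewer than $\lambda_i$ predecessors.

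We recursively assign to each $i\in I_0$ finitely many unused $\nu$-fibres whose union has $\Omega_i$ as a factor. At stage $i$, fewer than $\lambda_i$ fibres have been used. So uncountably many of the fibres counted by $\lambda_i'$ remain.

If uncountably many of these are nonatomic, then finitely many nonatomic ones have total mass at least $a_i$. Their types are at least $\kappa_i$, so they suffice. Otherwise $\Omega_i$ is an atom, and infinitely many unused atoms have a common mass $2^l\le a_i$. Take $a_i2^{-l}$ of them. ∎

**Proof of (iii) ⇒ (ii) in Theorem A.** Put $\theta=\theta_\nu$. Divide $\nu$ by $C$. Then round the atoms of $\nu$ down, and those of $\mu$ up, to powers of $2$. Now (iii) holds with $C=1$.

Let $I_1=I\setminus I_0$. By (3), only countably many $i$ have $\lambda_i=\aleph_0$. If $p\ge2$, these are all the elements of $I_1$.

If $p<2$, every other $i\in I_1$ has $\lambda_i>\lambda_i'$, and therefore $\lambda_i<\theta$ and $\kappa_i\le\sigma$. The $\lambda_i$ take countably many values and $\theta$ has uncountable cofinality, so $|I_1|<\theta$ by (3).

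All types of $\mu$ are below $\theta$. Thus in both cases some infinite $\kappa<\theta$ bounds $|I_1|$ and all $\kappa_i$ with $i\in I_1$. By Propositions 3 and 2, the part of $X(\mu)$ indexed by $I_1$ embeds complementably into $X(\nu)$. By Lemma 5, so does the part indexed by $I_0$. Lemma 4 completes the proof. ∎

## 4. Embeddings respect the invariants

The implication (ii) ⇒ (i) is trivial. This section proves (i) ⇒ (iii). Put $\theta=\theta_\nu$, and fix a linear map $T:X(\mu)\to X(\nu)$ and $c>0$ with
$$c[f]\le[Tf]\le[f].$$
No weak* continuity is assumed.

Vanishing on a fibre of type $\kappa$ is equivalent to being annihilated by a family of at most $\aleph_0+\kappa$ bounded functionals, namely the Walsh coefficients on that fibre. Since $\theta$ has uncountable cofinality, we obtain:

$(*)$ *Vanishing on a given countable set of fibres, each of type less than $\theta$, is expressed by fewer than $\theta$ bounded functionals.*

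### 4.1. The invariant $\theta$

**Lemma 6.** *Every fibre of $\mu$ has type less than $\theta$. Hence $\theta_\mu\le\theta_\nu$.*

*Proof.* Otherwise $\theta<\theta_\mu$. By Proposition 2 and Khintchine's inequality, there is then an operator $R:\ell^\infty(\ell^2(\theta))\to X(\nu)$ with $b\|x\|\le[Rx]\le\|x\|$ for some $b>0$. Let $e_{k,\alpha}$, $\alpha<\theta$, be the unit vectors of the $k$th summand.

A bounded functional is nonzero on only countably many $e_{k,\alpha}$. By $(*)$, fewer than $\theta$ of the functions $Re_{k,\alpha}$ are nonzero on a given countable set of $\nu$-fibres. A recursion of length $\omega_1$ therefore gives uncountable sets $A_k\subset\theta$ such that the functions $Re_{k,\alpha}$, for $k\in\mathbb N$ and $\alpha\in A_k$, are pairwise disjoint.

If $p>2$, the upper $p$-estimate gives $b\sqrt N\le N^{1/p}$ for all $N$, which is false.

Let $p\le2$. For each $k$ there is a rational $s_k>0$ such that $\varphi_{Re_{k,\alpha}}(s_k)>b^p/2$ for infinitely many $\alpha\in A_k$. Given $K$, let $s=\min_{k\le K}s_k$ and $N_k=\lfloor(s_k/s)^p\rfloor$. Let $x_k$ be $s/s_k$ times the sum of $N_k$ of these vectors $e_{k,\alpha}$. Then
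$$\|x_k\|=(s/s_k)N_k^{1/2}\le1,\qquad \varphi_{Rx_k}(s)\ge N_k(s/s_k)^p\,b^p/2\ge b^p/4 .$$
So $x=\sum_{k\le K}x_k$ has norm at most $1$, while $[Rx]^p\ge Kb^p/4$. This is impossible for large $K$. ∎

### 4.2. Automatic $L^p$-boundedness

Let $\mathcal S\subset X(\mu)$ be the space of simple functions supported on finitely many fibres. A *tail* is a subspace of $\mathcal S$ of the following form.

- If $p\ge2$, it consists of the $f\in\mathcal S$ that vanish on a given countable set of fibres.
- If $p<2$, it consists of the $f\in\mathcal S$ annihilated by a given set of fewer than $\theta$ bounded functionals.

Given countably many $\mu$-fibres and countably many $\nu$-fibres, there is a tail such that each $f$ in it vanishes on the former and $Tf$ vanishes on the latter. For $p\ge2$ this follows from Lemma 1(b). For $p<2$ it follows from $(*)$ and Lemma 6.

**Lemma 7.** *There is a tail $Y$ such that $\|Tf\|_p\le\|f\|_p$ for all $f\in Y$.*

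*Proof.* Suppose not. By the preceding paragraph, we can recursively choose pairwise disjoint $f_\xi\in\mathcal S$, $\xi<\omega_1$, whose images are pairwise disjoint and satisfy $\|f_\xi\|_p<\|Tf_\xi\|_p\le\infty$.

Write $f^*$ for the decreasing rearrangement of $|f|$. Choose nonnegative step functions $u_\xi,v_\xi$ on $(0,\infty)$, with bounded support and rational values and endpoints, such that
$$f_\xi^*\le u_\xi,\qquad v_\xi\le(Tf_\xi)^*,\qquad\|u_\xi\|_p<\|v_\xi\|_p.$$
There are only countably many such pairs. So infinitely many of the functions, say $f_1,f_2,\dots$, share one pair $(u,v)$.

Put $F_N=\sum_{n\le N}n^{-1/p}f_n$. For every $s>0$,
$$\varphi_{F_N}(s)\le s^p\int_0^\infty\#\{n\ge1:n<(u(x)/s)^p\}\,dx\le\|u\|_p^p.$$
Hence $[TF_N]^p\le\|u\|_p^p$ for all $N$. On the other hand, disjointness of the images gives
$$\sup_N\varphi_{TF_N}(s)\ge s^p\int_0^\infty\#\{n\ge1:n<(v(x)/s)^p\}\,dx .$$
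The right side tends to $\|v\|_p^p$ as $s\to0$. This contradicts $\|u\|_p<\|v\|_p$. ∎

Fix such a tail $Y$. Call a $\mu$-fibre *free* if $Y$ contains all simple functions supported on it. There is an infinite $\sigma<\theta$, with $\sigma=\aleph_0$ when $p\ge2$, such that:

**(T1)** All but at most $\sigma$ fibres are free.

**(T2)** If $p<2$, then on each nonatomic fibre all but at most $\sigma$ Rademacher functions belong to $Y$.

For $p\ge2$ this is the definition of a tail. For $p<2$, let $\sigma$ be $\aleph_0$ plus the number of functionals defining $Y$. Then (T1) follows from Lemma 1(a), and (T2) holds because a functional on a Hilbert space is nonzero on only countably many members of an orthonormal set.

### 4.3. Two lemmas

**Lemma 8.** *Let $\lambda$ be infinite, and let $G$ be a union of at most $\lambda$ fibres of $\nu$. Let $\Gamma\subset I$ with $|\Gamma|>\lambda$, and for $i\in\Gamma$ let $0\ne f_i\in Y$ be supported in $\Omega_i$. For each $\varepsilon>0$ there are an uncountable $\Gamma'\subset\Gamma$ and $N_0$ such that*
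$$\Big(\mathbb E\Big\|1_G\,T\sum_{i\in F}\pm f_i\Big\|_p^p\Big)^{1/p}\le\varepsilon\Big\|\sum_{i\in F}f_i\Big\|_p$$
*for all finite $F\subset\Gamma'$ with $|F|\ge N_0$.*

*Proof.* If $p\ge2$, Lemma 1(b) shows that $1_GTf_i=0$ for all but at most $\lambda$ indices $i$.

Let $p<2$. For each $i$, choose a power $a$ of $2$ with $a\le\|f_i\|_p$. Since $Tf_i\in L^p$, we can write
$$1_GTf_i=b_i+w_i,\qquad|b_i|\le L1_B,\qquad\|w_i\|_p\le\varepsilon a/2,$$
where $L\in\mathbb N$ and $B$ is a finite union of fibres in $G$. There are at most $\lambda$ triples $(a,L,B)$, so an uncountable set $\Gamma'$ shares one of them.

For $F\subset\Gamma'$ of size $N$, inequality (2) bounds the left side of the claimed estimate by
$$L\,\nu(B)^{1/p}N^{1/2}+\tfrac12\varepsilon aN^{1/p}.$$
Since $p<2$, this is at most $\varepsilon aN^{1/p}\le\varepsilon\|\sum_Ff_i\|_p$ for large $N$. ∎

**Lemma 9.** *Let $\kappa$ be infinite, and let $H$ be the linear span of $\kappa$ orthonormal vectors. Let $\eta$ be a sum of fibres of type less than $\kappa$, and let $R:H\to L^p(\eta)$ be bounded. Then $\inf_{\|h\|=1}[Rh]=0$. If $p\ne2$, then even $\inf_{\|h\|=1}\|Rh\|_p=0$.*

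*Proof.* We may assume that $R$ is bounded below in the $L^p$ norm, since otherwise both assertions hold.

If $B$ is a finite union of fibres, then $L^p(B)$ is finite-dimensional or has density less than $\kappa$. So $1_BR$ is not bounded below. A gliding hump argument now gives $h_n\in H$ and disjoint $u_n\in L^p(\eta)$ with
$$\|u_n\|_p=1,\qquad\sum_n\|Rh_n-u_n\|_p\le\tfrac12 .$$
Thus $(h_n)$ is equivalent to the unit vector basis of $\ell^p$, and the parallelogram law forces $p=2$. It remains to prove the first assertion.

Put $d(s)=\liminf_n\eta(|u_n|>s)$. This function is nonincreasing, and Fatou's lemma gives $\int_0^\infty ps^{p-1}d(s)\,ds\le1$. Hence $s^pd(s)\to0$ as $s\to\infty$.

Given $0<\alpha<\beta$ and $\delta>0$, we can therefore choose $N$ such that infinitely many $n$ satisfy
$$\beta^pN\,\eta(|u_n|>\alpha N^{1/p})<\delta.$$
Let $v$ be $N^{-1/p}$ times the sum of any $N$ of these $u_n$. Then $\|v\|_p=1$, and $\varphi_v\le\delta$ on $[\alpha,\beta]$.

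Choose disjoint blocks $v_1,v_2,\dots$ of this form as follows. Given $v_1,\dots,v_k$, take a compact interval outside which $\sum_{l\le k}\varphi_{v_l}\le\frac12$, and make $\varphi_{v_{k+1}}\le2^{-k-1}$ on that interval. Each profile is at most $1$, so by induction $\sum_{l\le k}\varphi_{v_l}\le2-2^{-k}$ everywhere.

Write $\sum_{l\le k}v_l=\sum c_nu_n$, where $0\le c_n\le1$, and put $h=\sum c_nh_n$. Then
$$[Rh]\le2\big(2^{1/p}+\tfrac12\big),\qquad\|R\|\,\|h\|\ge\|Rh\|_p\ge k^{1/p}-\tfrac12 .$$
Let $k\to\infty$. ∎

### 4.4. The inequalities $(\mathrm M_\kappa)$

Fix an infinite $\kappa$. Let $\Gamma$ be the set of $i$ such that $Y$ contains at least $\kappa$ Rademacher functions of $\Omega_i$. We claim that
$$|\Gamma|\le m_\nu(\kappa).\tag{4}$$

Suppose not. For $i\in\Gamma$, let $H_i\subset Y$ be the span of $\kappa$ of these functions. By Lemma 7, $T$ maps $H_i$ boundedly into $L^p(\nu)$. Let $G$ be the union of the $\nu$-fibres of type at least $\kappa$. Lemma 9 applies to $1_{G^c}T$ on each $H_i$.

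If $p\ge2$, Lemma 1(b) gives $i\in\Gamma$ with $1_GT=0$ on $H_i$. Lemma 9 then contradicts $[Th]\ge c[h]$.

If $p<2$, fix $\varepsilon>0$. Lemma 9 gives $h_i\in H_i$ with $[h_i]=1$ and $\|1_{G^c}Th_i\|_p\le\varepsilon$. Apply Lemma 8 to $(h_i)$. Infinitely many $i\in\Gamma'$ satisfy $\varphi_{h_i}(s)>\frac12$ for one common rational $s$. Sum over $N\ge N_0$ of them, using Lemma 8 on $G$ and (2) on $G^c$:
$$c\,(N/2)^{1/p}\le\Big(\mathbb E\Big\|T\sum\pm h_i\Big\|_p^p\Big)^{1/p}\le\varepsilon(K_p+1)N^{1/p}.$$
This is false for small $\varepsilon$, and (4) follows.

By (T1), inequality (4) gives $(\mathrm M_\kappa)$ for all $\kappa$ if $p\ge2$, and whenever $m_\mu(\kappa)\ge\theta$ if $p<2$. By (T2), it also gives $(\mathrm M_\kappa)$ for all $\kappa>\sigma$ if $p<2$.

### 4.5. The inequalities $(\mathrm N_t)$

Let $\Gamma_t$ be the set of indices of free fibres that contain a set of measure in $(0,t]$. By (T1), it suffices to find $C$ such that
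$$|\Gamma_t|\le n_\nu(Ct)\qquad\text{for all }t>0.\tag{5}$$
Suppose there is no such $C$. We show that $T$ then sends certain signed indicators to functions that are essentially of arbitrarily small height.

**Claim.** *Given $\alpha,\delta>0$, there are $\alpha'\in(0,\alpha)$, $a>0$, $N_0\in\mathbb N$, and infinitely many sets $E_i$ in distinct fibres with $a\le\mu(E_i)\le2a$, with the following property. For any $N\ge N_0$ of these sets, there are a signed sum $x=\sum\pm1_{E_i}$ over them and a function $y$ such that*
$$\|Tx-y\|_p\le\delta\|x\|_p,\qquad\|y\|_p\le\|x\|_p,\qquad |y|\text{ takes values in }\{0\}\cup[\alpha',\alpha].$$

*Proof of the claim.* Take $C=\alpha^{-p}$ and $t$ with $|\Gamma_t|>n_\nu(Ct)$. Let $G$ be the union of the nonatomic $\nu$-fibres and the $\nu$-atoms of mass at most $Ct$. For $i\in\Gamma_t$, choose $E_i\subset\Omega_i$ with $0<\mu(E_i)\le t$, and put $g_i=1_{G^c}T1_{E_i}$.

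By Lemma 7, $\|g_i\|_p^p\le\mu(E_i)\le t$. Since $G^c$ consists of atoms of mass greater than $Ct$, we get $|g_i|\le\alpha$.

Apply Lemma 8 to the functions $1_{E_i}$ with $\varepsilon=\delta/2$. Pass to an uncountable subset of $\Gamma'$ on which, for common rationals $a>0$ and $\alpha'\in(0,\alpha)$,
$$a\le\mu(E_i)\le2a,\qquad\|g_i1_{\{|g_i|<\alpha'\}}\|_p\le\tfrac\delta2\,\mu(E_i)^{1/p}.$$
Each $g_i$ is supported on countably many atoms. By Lemma 1(a), each atom lies in the support of only countably many $g_i$. So we can pass to an infinite subset on which the $g_i$ are pairwise disjoint.

Given $N\ge N_0$ of these indices, choose signs for which $\|1_GTx\|_p\le\frac\delta2\|x\|_p$. With the same signs, put $y=\sum\pm g_i1_{\{|g_i|\ge\alpha'\}}$. This proves the claim.

Fix $K$. Apply the claim $K$ times, with $\delta=1/K$, $\alpha_1=1$ and $\alpha_{k+1}=\alpha_k'/2$. Let $a^{(k)}$ be the $k$th value of $a$.

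For $M$ sufficiently large, select $\lceil M/a^{(k)}\rceil$ sets from the $k$th family, using distinct fibres throughout. We obtain disjoint functions $x_1,\dots,x_K$ and corresponding $y_1,\dots,y_K$. Each $|x_k|$ is the indicator of a set with measure in $[M,4M]$. Hence $x=\sum x_k$ satisfies
$$[x]^p\ge KM,\qquad\Big\|Tx-\sum y_k\Big\|_p\le(4M)^{1/p}.\tag{6}$$

Since $\sum_{l>k}\alpha_l\le\alpha_k'$, we have $\sum|y_k|\le2\max_k|y_k|$ pointwise. Moreover, $\varphi_{y_k}(s)=0$ for $s\ge\alpha_k$, and for all $s$,
$$\varphi_{y_k}(s)\le4M\min\big(1,(s/\alpha_k')^p\big).$$
Given $0<s<1$, let $k\le K$ be the last index with $s<\alpha_k$. For $l<k$ we have $\alpha_l'\ge2^{k-l}\alpha_k>2^{k-l}s$. Thus $\sum_l\varphi_{y_l}(s)\le8M$. The profile of $\max_k|y_k|$ is at most this sum, so $[\sum y_k]\le2(8M)^{1/p}$.

Together with (6), this gives
$$c\,(KM)^{1/p}\le[Tx]\le6\,(8M)^{1/p},$$
which is false for large $K$. This proves (5) and completes the proof of Theorem A. ∎

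## 5. Proof of Theorem B

It remains to distinguish different exponents. For uncountable atomic spaces this was done in [L2].

**Lemma 10.** *If $1<p<r<\infty$, then $\ell^{p,\infty}$ does not embed complementably into any $L^{r,\infty}(\nu)$.*

*Proof.* Suppose it does. The unit vectors and coordinate functionals give $f_n\in L^{r,\infty}(\nu)$ and $g_n\in Z=L^{r,\infty}(\nu)^*$ with $\langle f_n,g_n\rangle=1$. For some constant $C$, all distinct $n_1,\dots,n_N$ and all signs,
$$\Big\|\sum_{k\le N}\pm k^{-1/p}f_{n_k}\Big\|\le C,\qquad\Big\|\sum_{k\le N}\pm g_{n_k}\Big\|\le CN^{1/q}.\tag{7}$$

Put $r'=r/(r-1)$, so that $r'<q$. By duality, $Z$ satisfies a lower $r'$-estimate [LT, 1.f.5], and hence is order continuous. Let $Z_0$ be the band generated by the $g_n$. It has a weak unit. By [LT, 1.b.14], it is a function lattice over a probability $P$, with continuous inclusions $L^\infty(P)\subset Z_0\subset L^1(P)$. Its functionals are given by integration against functions, and $Z_0^*\subset L^1(P)$ continuously.

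Regard each $f_n$ as an element of $Z_0^*$. Then both sequences are bounded in $L^1(P)$, and $\int f_ng_n\,dP=1$.

By (1) and (7), $f_n\to0$ in $L^1(P)$ if $p\ge2$, and $g_n\to0$ in $L^1(P)$ if $p<2$. Accordingly, let $A_n=\{|f_n|>\delta\}$ or $A_n=\{|g_n|>\delta\}$, for a small fixed $\delta>0$. Then $P(A_n)\to0$ and $\int_{A_n}|f_ng_n|\,dP\ge\frac12$. Hence $\inf_n\|g_n1_{A_n}\|_Z>0$.

By order continuity, we can pass to a subsequence and shrink the $A_n$ so that they are disjoint and this infimum stays positive. Pointwise,
$$\mathbb E\Big|\sum_{n\le N}\pm g_n\Big|\ge\max_{n\le N}|g_n|\ge\sum_{n\le N}|g_n|1_{A_n}.$$
The lower $r'$-estimate and (7) now give $N^{1/r'}=O(N^{1/q})$, a contradiction. ∎

Let $\mu$ and $\nu$ be nondegenerate. By Propositions 3 and 2, $\ell^{p,\infty}\hookrightarrow_cL^{p,\infty}(\mu)$ and $\ell^{r,\infty}\hookrightarrow_cL^{r,\infty}(\nu)$. So Lemma 10 shows that an isomorphism forces $p=r$.

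For $p=r$, the conditions of Theorem B say exactly that (iii) holds in both directions. They are necessary by Theorem A. Conversely, by Theorem A they give complemented embeddings in both directions. Lemma 4 and the decomposition method then give an isomorphism.

Finally, Proposition 2 gives $X(2^{\aleph_0})\hookrightarrow_cX(\mu)$. By Khintchine's inequality, the Rademacher functions span a complemented copy of $\ell^2$ in $X(2^{\aleph_0})$. Since $\ell^\infty$ has the Dunford–Pettis property, $X(\mu)\not\cong\ell^\infty$. ∎

**Remark.** Theorems A and B also hold for complex scalars. The constructions complexify. For the necessity statements, the complex space is $X(\mu)\oplus X(\mu)\cong X(\mu)$ as a real space, by Lemma 4.
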